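\documentclass[10pt,aps,pre,onecolumn,notitlepage,amsmath,amssymb]{revtex4-1}
\usepackage[T1]{fontenc}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\bx}{\mathbf{x}}

\begin{document}

\title{No-flux boundaries can stabilize arbitrarily large scroll rings\\
with negative filament tension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A free scroll ring with negative filament tension expands and buckles.
Simulations and experiments show that a no-flux boundary can hold such a ring
in a stationary state. We study this effect analytically, starting from the
reaction-diffusion equations and allowing all three-dimensional perturbations.
The slow modes of a large ring are governed by a $2\times2$ matrix that couples
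bending to twist, and this gives a sharp stability criterion. Boundary-induced
drift alone cannot stabilize a large ring, but the coupling to twist can. We
then construct a homogeneous reaction-diffusion system whose free vortex has
negative tension, and prove that it has nonlinearly stable scroll rings of
arbitrarily large radius at a single flat no-flux boundary. The vortices of
this system are localized. For media that emit waves, such as the Oregonator,
the criterion holds under stated hypotheses.
\end{abstract}

\maketitle

\section{Introduction}

Rotating waves occur in many chemical and biological media far from
equilibrium. In three dimensions they turn around a line, the filament. Waves
with a closed filament, called scroll rings, were first seen by Winfree in the
Belousov-Zhabotinskii reaction \cite{Winfree73}.

The motion of a free filament is controlled by its tension
\cite{Keener88,Biktashev94}. If the tension is negative, rings expand
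\cite{Panfilov87}, long bending waves grow \cite{HenryHakim02}, and the medium
can become turbulent \cite{Alonso03}.

Nandapurkar and Winfree \cite{Nandapurkar89} found numerically that a no-flux
boundary can arrest an expanding ring. Azhand et al.\ \cite{Azhand14} studied
the effect systematically in the Oregonator model, where a ring with a radius
of a quarter of a wavelength survived for several hundred periods. Azhand, Totz
and Engel then observed a boundary-stabilized ring in experiment
\cite{AzhandEPL}.

These findings are explained by a kinematic model in which the drift of a
spiral along the boundary cancels the expansion \cite{Azhand14,Totz15}. That
model is axisymmetric, so it does not address buckling. We know of no proof,
for any reaction-diffusion system, that a boundary can stabilize a ring with
negative tension.

Dierckx et al.\ \cite{Dierckx12} showed that rigidity can protect a short
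filament from buckling. Dierckx and Verschelde \cite{Dierckx13} derived the
coupling of curvature and twist for free filaments, where it is nonlinear. For
planar domain walls, Gomila et al.\ \cite{Gomila01} obtained large stable
droplets from higher-order curvature terms near a zero of the tension.

Here we prove that a flat boundary can stabilize rings of arbitrarily large
radius while the tension stays negative and bounded away from zero. The
mechanism is a linear coupling of bending and twist, which rotational symmetry
forbids for a free filament.

Section~\ref{sec:model} introduces the model and the coupling matrix.
Section~\ref{sec:free} recalls the dynamics of free filaments. In
section~\ref{sec:wall} we prove the stability criterion
(Theorem~\ref{th:lin}) and, for localized vortices, existence and nonlinear
stability (Theorem~\ref{th:nonlin}). Section~\ref{sec:example} verifies all
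hypotheses in an explicit medium (Theorem~\ref{th:example}), and
section~\ref{sec:conclusion} concludes.

\section{Model\label{sec:model}}

We consider
\begin{equation}
\partial_t u=D\Delta u+f(u;\mu),\qquad u\in\mathbb{R}^N,\label{eq:rd}
\end{equation}
in the layer $0<z<H$, with $\partial_z u=0$ on its boundary. The half-space
$H=\infty$ is allowed. The matrix $D$ is diagonal and positive, $f$ is smooth
with Jacobian $f'$, and $\mu$ is a control parameter such as the light
intensity. The letter $C$ denotes constants independent of the ring radius.

A spiral in the $(x,z)$ plane that is bound to the boundary usually drifts
along it with some speed $c$. The curvature of a ring of radius $R$ can only
balance a drift of order $1/R$. We therefore work near a parameter value,
$\mu=0$, at which $c$ vanishes. There the spiral is a bounded solution
$U(x,z,\tau)$ that is $2\pi$-periodic in $\tau=\omega t$.

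Extended along $y$, it becomes a straight scroll wave parallel to the boundary.
A perturbation $e^{\lambda t+iky}v(x,z,\tau)$ obeys
\begin{equation}
(P+\lambda+k^2D)v=0,\qquad
P=\omega\partial_\tau-D(\partial_x^2+\partial_z^2)-f'(U;0).\label{eq:planar}
\end{equation}
All functions of $\tau$ are $2\pi$-periodic and satisfy the Neumann condition.
Floquet exponents $\lambda$ are defined modulo $i\omega$, and we take
$|\im\lambda|\le\omega/2$.

Shifts in space and time give the null vectors $V_1=-\partial_xU$ and
$V_2=\partial_\tau U$ of $P$. As is usual for wave sources
\cite{Sandstede04}, we use the space $\mathcal X$ of functions with
$e^{-\eta|x|}v\in L^2$. One takes $\eta>0$ and $H<\infty$ for a spiral that
emits waves, and $\eta=0$ for a localized vortex. We write
$\langle W,v\rangle=\int W\cdot v\,dx\,dz\,d\tau$. Linear stability of the
spiral and of the straight scroll wave is expressed as follows.
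\begin{itemize}
\item[(H1)] For $k=0$ and $\re\lambda\ge0$, the only nonzero solutions of
(\ref{eq:planar}) in $\mathcal X$ are combinations of $V_1,V_2$, with
$\lambda=0$. There are real response functions $W_1,W_2$ with
$P^\dagger W_i=0$ and $\langle W_i,V_j\rangle=\delta_{ij}$. They and their
first derivatives are bounded by $Ce^{-\eta|x|-\nu(|x|+z)}$ for some $\nu>0$.
\item[(H2)] For real $k\ne0$ and $\re\lambda\ge0$, equation
(\ref{eq:planar}) has no nonzero solution in $\mathcal X$.
\end{itemize}

The central quantity of this paper is the matrix
\begin{equation}
\Gamma_{ij}=\langle W_i,DV_j\rangle,\qquad i,j=1,2,\label{eq:Gamma}
\end{equation}
which depends only on the planar spiral. To first order in $k^2$, a
displacement $X(y,t)$ along the boundary and a phase shift $\varphi(y,t)$ obey
\[
X_t=\Gamma_{11}X_{yy}+\Gamma_{12}\varphi_{yy},\qquad
\varphi_t=\Gamma_{21}X_{yy}+\Gamma_{22}\varphi_{yy}.
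\]
Thus $\Gamma_{11}$ is the tension of the bound filament and $\Gamma_{22}$ is
the diffusivity of twist. The off-diagonal entries couple bending and twist.

\section{Filament dynamics in unbounded media\label{sec:free}}

This section is formal and serves only as motivation. A free ring moves
according to \cite{Keener88,Biktashev94}
\[
\dot R=-\alpha/R,\qquad \dot z=\beta/R,
\]
where $\alpha$ is the filament tension. Long bending waves on a straight
filament grow at the rate $-\alpha k^2$ \cite{HenryHakim02}. They do not couple
linearly to the phase, because translations and phase shifts transform
differently under rotations about the filament.

The kinematic model \cite{Azhand14,Totz15} adds boundary-induced velocities
$c_p(z)$ and $c_n(z)$ to these two equations, together with self-interaction
terms that vanish for large rings. The height of a large ring stays near a zero
of $c_n$. Eliminating it leaves $\dot R=c-\tilde\alpha/R$, with
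$\tilde\alpha=\alpha+\beta c_p'/c_n'$.

If this law is applied locally along the filament, the azimuthal mode $m$ of
the stationary ring grows at the rate $\tilde\alpha(1-m^2)/R^2$. Positive
tension then destabilizes $m=0$, and negative tension destabilizes $m=2$. The
next section shows how the phase resolves this conflict.

\section{Large scroll rings at a Neumann boundary\label{sec:wall}}

\subsection{Stability criterion}

Let $U_R(r,z,\tau)$, with $\tau=\omega_Rt$, be axisymmetric periodic solutions
of (\ref{eq:rd}) at $\mu=\mu_R$. A perturbation
$e^{\lambda t+im\theta}v(r,z,\tau)$ obeys $(P_{R,m}+\lambda)v=0$, where
\[
P_{R,m}=\omega_R\partial_\tau
-D\Big(\partial_r^2+\frac1r\partial_r+\partial_z^2-\frac{m^2}{r^2}\Big)
-f'(U_R;\mu_R).
\]
It suffices to consider $m\ge0$ and $|\im\lambda|\le\omega_R/2$. Pairings now
use the measure $(r/R)\,dr\,dz\,d\tau$, and $\|v\|$ is the corresponding $L^2$
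norm of $e^{-\eta|r-R|}v$. The domain of $P_{R,m}$ consists of those $v$ for
which $e^{im\theta}v$ has one time derivative and two space derivatives of
finite norm.

Put $V_1^R=-\partial_rU_R$ and $V_2^R=\partial_\tau U_R$. Horizontal
translations and time shifts give the exact relations
\begin{equation}
P_{R,1}V_1^R=0,\qquad P_{R,0}V_2^R=0.\label{eq:sym}
\end{equation}
We make the following assumption on the rings.
\begin{itemize}
\item[(H3)] The $U_R$ are uniformly bounded. As $R\to\infty$, we have
$\omega_R\to\omega$, $\mu_R\to0$, and $U_R(R+x,z,\tau)\to U$ locally in $C^1$.
The functions $V_j^R$ and $\partial_rV_j^R$ are bounded by
$Ce^{\eta|r-R|-\nu(|r-R|+z)}$. There are $\delta,\ell>0$ such that, for all
large $R$, all $m$ and all $\re\lambda\ge-\delta$,
\begin{equation}
\|v\|\le C\big(\|(P_{R,m}+\lambda)v\|+\|v\|_{\rm core}\big).\label{eq:far}
\end{equation}
Here $\|v\|_{\rm core}$ is the $L^2$ norm on the core $|r-R|<\ell$, $z<\ell$.
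\end{itemize}
Estimate (\ref{eq:far}) says that the wave field away from the filament has no
instability of its own. For localized vortices we prove (H3) in
subsection~\ref{sub:exist}.

\begin{theorem}\label{th:lin}
Assume (H1) and (H3).
\begin{enumerate}
\item[(i)] For each fixed $m$ and large $R$, exactly two Floquet exponents lie
in a fixed small disc about zero. Multiplied by $R^2$, they converge to the
eigenvalues of
\begin{equation}
-\Gamma\,\diag(m^2-1,\;m^2).\label{eq:spectrum}
\end{equation}
\item[(ii)] If $\Gamma_{11}>0$, or $\tr\Gamma<0$, or $\det\Gamma<0$, then all
sufficiently large rings are linearly unstable.
\item[(iii)] If (H2) holds and
\begin{equation}
\Gamma_{11}<0,\qquad \tr\Gamma>0,\qquad \det\Gamma>0,\label{eq:crit}
\end{equation}
then all sufficiently large rings are linearly stable. That is, all exponents
of all modes have negative real part, except for a simple zero in each of the
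modes $m=0,\pm1$.
\end{enumerate}
\end{theorem}

\begin{corollary}
Assume (H1) and (H3). If $\Gamma_{11}\ne0$ and $\Gamma_{12}\Gamma_{21}\ge0$,
then all sufficiently large rings are linearly unstable.
\end{corollary}

Indeed, if $\Gamma_{11}<0$, then $\Gamma_{22}>0$ gives $\det\Gamma<0$, while
$\Gamma_{22}\le0$ gives $\tr\Gamma<0$.

The criterion has a simple meaning. A bulge changes the local rotation
frequency through $\Gamma_{21}$. The resulting twist acts on the bulge through
$\Gamma_{12}$, and for $\Gamma_{12}\Gamma_{21}<0$ this feedback is restoring.
A uniform change of radius produces no twist. It feels only the tension, which
is restoring for this mode when it is negative.

\subsection{Proof of the criterion}

\emph{Step 1: approximate null vectors.} Let $\chi(r)$ rise smoothly from $0$
to $1$ on $[R/2,R/2+1]$. Put $\tilde V_j=\chi V_j^R$ and
$\tilde W_i=\chi W_i(r-R,z,\tau)$. By dominated convergence,
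$\langle\tilde W_i,\tilde V_j\rangle\to\delta_{ij}$. After recombining the
$\tilde W_i$ with a matrix that tends to the identity, we may assume equality.
Dominated convergence and $P^\dagger W_i=0$ also give
\begin{equation}
R^2\langle\tilde W_i,r^{-2}D\tilde V_j\rangle\to\Gamma_{ij},\qquad
\|P_{R,0}^\dagger\tilde W_i\|_*\to0,\label{eq:limits}
\end{equation}
where $\|\cdot\|_*$ is the dual norm. With $n_1=m^2-1$ and $n_2=m^2$, the
relations (\ref{eq:sym}) yield
\begin{equation}
(P_{R,m}+\lambda)\tilde V_j=\lambda\tilde V_j+n_jr^{-2}D\tilde V_j
+O(e^{-\nu R/2}).\label{eq:quasi}
\end{equation}

\emph{Step 2: a uniformly invertible problem.} By local parabolic regularity,
restriction to the core is compact on the domain of $P_{R,m}$. Hence
(\ref{eq:far}) makes $P_{R,m}+\lambda$ semi-Fredholm for
$\re\lambda\ge-\delta$. It is invertible for large real $\lambda$, so its index
is zero. The same is true of the bordered problem
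\begin{equation}
(P_{R,m}+\lambda)v+\sum_ja_j\tilde V_j=h,\qquad
\langle\tilde W_i,v\rangle=\xi_i,\label{eq:border}
\end{equation}
for the unknowns $v$ and $a\in\mathbb C^2$. We claim that, for some
$\delta_0>0$ and all large $R$,
\begin{equation}
\|v\|+|a|\le C(\|h\|+|\xi|)\quad\text{whenever }
|\lambda|\le\delta_0,\ m/R\le\delta_0.\label{eq:unif}
\end{equation}

Otherwise there is a sequence with $R\to\infty$, $\lambda\to0$, $m/R\to0$,
$\|h\|+|\xi|\to0$ and $\|v\|+|a|=1$. By local regularity, a subsequence
converges locally in $L^2$, in the variable $x=r-R$. The limit satisfies
\[
v_\infty\in\mathcal X,\qquad Pv_\infty+\sum_ja_{\infty,j}V_j=0,\qquad
\langle W_i,v_\infty\rangle=0.
\]
Pairing the equation with $W_i$ gives $a_\infty=0$, and then (H1) gives
$v_\infty=0$. Now (\ref{eq:far}) implies $\|v\|\to0$, a contradiction. Thus
(\ref{eq:unif}) holds, and (\ref{eq:border}) is uniquely solvable in this
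range.

\emph{Step 3: the small exponents.} For $h=0$ write the solution as
$a=-E(\lambda)\xi$. The matrix $E$ is analytic. The zeros of $\det E$ are the
Floquet exponents, with their algebraic multiplicities \cite{Sjostrand07}.

Put $q=(1+m^2)/R^2$ and $\rho=|\lambda|+q$, and write
$v=\sum_j\xi_j\tilde V_j+v'$. Then $\langle\tilde W_i,v'\rangle=0$, so
(\ref{eq:quasi}) and (\ref{eq:unif}) give $\|v'\|\le C\rho|\xi|$. By
(\ref{eq:limits}),
\[
|\langle\tilde W_i,(P_{R,m}+\lambda)v'\rangle|\le\big(o(1)+C\rho\big)\|v'\|,
\]
where $o(1)\to0$ as $R\to\infty$, uniformly in $m$ and $\lambda$. We now pair
(\ref{eq:border}) with $\tilde W_i$ and set $\lambda=q\zeta$. This gives
\begin{equation}
q^{-1}E=\zeta+\Gamma N_m+\big(o(1)+O(\rho)\big)(1+|\zeta|),\qquad
N_m=\frac{\diag(m^2-1,m^2)}{1+m^2}.\label{eq:E}
\end{equation}

The matrices $N_m$ are bounded. The factor $o(1)+O(\rho)$ is as small as we
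wish if $\delta_0$ is small and $R$ is large. Hence $\det E$ has no zeros
outside a fixed disc in $\zeta$, and by Rouch\'e's theorem it has exactly two
inside. They are close to the eigenvalues of $-\Gamma N_m$, uniformly for
$m\le\delta_0R$. For fixed $m$ and bounded $\zeta$ the error tends to zero,
which proves (i).

Matrix (\ref{eq:spectrum}) has an eigenvalue with positive real part for $m=0$
if $\Gamma_{11}>0$, for $m=2$ if $\det\Gamma<0$, and for some large fixed $m$
if $\tr\Gamma<0$. This proves (ii).

Now assume (\ref{eq:crit}), so that $\Gamma_{22}>0$. The eigenvalues of
$-\Gamma N_0$ are $0$ and $\Gamma_{11}$. Those of $-\Gamma N_1$ are $0$ and
$-\Gamma_{22}/2$. In both cases the single root near $\zeta=0$ is exactly zero
by (\ref{eq:sym}), and the other root is stable. For $m\ge2$,
\[
\det(\Gamma N_m)>0,\qquad
\tr(\Gamma N_m)=\frac{(m^2-1)\tr\Gamma+\Gamma_{22}}{1+m^2}>0.
\]
These matrices and their limit $\Gamma$ form a compact set. Their eigenvalues
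therefore have real parts bounded below by a positive constant, and both roots
of $\det E$ are stable for all $2\le m\le\delta_0R$.

\emph{Step 4: all other exponents.} Suppose that, along a sequence
$R\to\infty$, there are eigenfunctions with $\|v\|=1$, $\re\lambda\ge0$ and
$\max(|\lambda|,m/R)>\delta_0$. By (\ref{eq:far}),
$\|v\|_{\rm core}\ge1/C$. Multiply the equation by $\bar v$ times the square of
a cutoff that equals one on the core, integrate, and take real parts. This
gives
\[
(\re\lambda+m^2/R^2)\,\|v\|_{\rm core}^2\le C.
\]
So $\lambda$ and $k=m/R$ are bounded. A subsequence converges locally to a
nonzero solution of (\ref{eq:planar}) in $\mathcal X$, with $\re\lambda\ge0$
and $(\lambda,k)\ne(0,0)$. This contradicts (H1) or (H2), and proves (iii).
\hfill$\square$

\medskip
The proof is unchanged if $f$ also depends smoothly on $z$ in a finite layer,
as it does in an illumination gradient. It also covers the immobile catalyst of
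the Oregonator. That component of $v$ is obtained from the activator component
and the forcing by applying $(\omega_R\partial_\tau+\lambda+1)^{-1}$ at each
point. For $\delta<1$ it therefore inherits the local bounds and the
convergence used in steps 2 and 4.

\subsection{Existence and nonlinear stability\label{sub:exist}}

We call $U$ \emph{localized} if $f(0;\mu)=0$, if all eigenvalues of
$f'(0;0)-k^2D$ have negative real part for every real $k$, and if $U$ and its
derivatives decay exponentially in $|x|+z$. Differentiating the equation of the
drifting spiral with respect to $\mu$ and pairing with $W_1$ shows that the
drift speed has the derivative $c'=\langle W_1,\partial_\mu f(U;0)\rangle$.

\begin{theorem}\label{th:nonlin}
Let $U$ be localized, let (H1) hold with $\eta=0$, and let $c'\ne0$. Then for
every large $R$ there is a ring $U_R$, at
\begin{equation}
\mu_R=\frac{\Gamma_{11}}{c'R}+o(1/R),\label{eq:muR}
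\end{equation}
and these rings satisfy (H3). If (H2) and (\ref{eq:crit}) also hold, then every
solution that starts sufficiently close to $U_R$ in $H^2$ converges
exponentially to a horizontal and temporal translate of $U_R$.
\end{theorem}

For $\Gamma_{11}<0$ the drift $c'\mu_R$ points inward. This is the antagonistic
setting of Ref.~\cite{Azhand14}.

\begin{proof}
We use parabolic H\"older spaces $C^{2+\gamma}$ and $C^\gamma$ of axisymmetric
periodic functions, with the weight $e^{\nu(|r-R|+z)}$ and $\nu$ small. The
inverse of $P_\infty=\omega\partial_\tau-D\Delta-f'(0;0)$ is, after even
reflection in $z$, a convolution with an integrable, exponentially decaying
kernel. By Schauder estimates it maps $C^\gamma$ to $C^{2+\gamma}$, with a bound
independent of $R$.

Set $U_R=\chi U(r-R,z,\tau)+v$ and $\omega_R=\omega+\Omega$, and impose
$\langle\chi W_i,v\rangle=0$. Equation (\ref{eq:rd}) becomes
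\begin{equation}
P^0v+\Omega\chi V_2-\mu\,\partial_\mu f(\chi U;0)
=-\chi r^{-1}DV_1+O(R^{-2})+Q(v,\Omega,\mu).\label{eq:exist}
\end{equation}
Here $P^0$ is the linearization at $\chi U$, and the term $O(R^{-2})$ is the
exponentially small cutoff error. The remainder $Q$ vanishes to second order
and has uniformly bounded second derivatives.

The difference $P^0-P_\infty$ is a potential that decays away from the core.
So the left-hand side, together with the two constraints, has index zero, and
\[
\|v\|_{2+\gamma}\le
C\big(\|P^0v\|_\gamma+\|v\|_{C^\gamma(\rm core)}\big).
\]
The argument of step 2 now gives a uniformly bounded inverse. The limiting
equation is $Pv+\Omega V_2-\mu\,\partial_\mu f=0$. Pairing it with $W_1$ gives
$\mu=0$, pairing with $W_2$ then gives $\Omega=0$, and (H1) with the
constraints gives $v=0$.

The contraction principle yields a solution $(v,\Omega,\mu)=O(1/R)$. Pairing
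(\ref{eq:exist}) with $\chi W_1$ gives (\ref{eq:muR}). The pointwise bounds in
(H3) follow from Schauder estimates for the differentiated equation.

By Fourier transformation, $\omega_R\partial_\tau+\lambda-D\Delta-f'(0;0)$ has
a uniformly bounded inverse on $L^2$ for $\re\lambda\ge-\delta$, if $\delta$ is
small. The potential $f'(U_R;\mu_R)-f'(0;0)$ is bounded, and it is small outside
the core if $\ell$ and $R$ are large. This gives (\ref{eq:far}) for all $m$ at
once.

Finally, fix $R$ and let $\Pi$ be the period map on the space of $H^2$
functions satisfying the Neumann condition. The horizontal and temporal
translates of $U_R$ form a three-dimensional manifold of fixed points. The
derivative of $\Pi$ there is a compact perturbation of the linearized period
map of the rest state, so its essential spectral radius is less than one. By
Theorem~\ref{th:lin}, the multiplier $1$ has multiplicity three, and the rest of
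the spectrum lies in a disc of radius less than one.

Write a nearby state as $p+v$, with $p$ on the manifold and $v$ in the stable
subspace at $p$. For a fixed large $n$ and small $v$, the norm of
$\Pi^n(p+v)-p$ is an arbitrarily small fraction of that of $v$. Decomposing
again at least halves $v$ and moves $p$ by $O(\|v\|_{H^2})$. The constants are
uniform along the manifold, by translation symmetry and periodicity in time.
Iteration gives exponential convergence.
\end{proof}

\section{Formation of boundary-stabilized scroll rings in an explicit
medium\label{sec:example}}

It remains to show that these conditions can be met in a medium whose free
filament has negative tension.

\begin{theorem}\label{th:example}
There is a system (\ref{eq:rd}) with ten components, smooth homogeneous
kinetics and a linearly stable rest state, and there is an interval of $\mu$,
with the following properties.
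\begin{enumerate}
\item[(i)] For all $\mu$ in the interval, the system has a linearly stable,
rigidly rotating, one-armed localized vortex in the plane. Its filament tension
is less than $-1/5$, and its straight filament in $\mathbb R^3$ is unstable.
\item[(ii)] For every large $R$ there is a value $\mu_R$ in the interval at
which the system, in the half-space $z>0$ with a no-flux boundary, has a
time-periodic scroll ring of radius $R+O(1)$. This ring is nonlinearly stable
in the sense of Theorem~\ref{th:nonlin}.
\end{enumerate}
\end{theorem}

We first construct a stable spot. We then couple two copies of it weakly to two
oscillating fields, and analyse the resulting vortex in the plane and at the
boundary. Throughout, $\bx=(x,z)$.

\subsection{A stable spot}

We use the fact that logarithmic nonlinearities have Gaussian solutions
\cite{Bialynicki76}, and modify the kinetics in the tail to make it smooth.

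\begin{lemma}
There are smooth functions $g_j(w)=w_jG_j(w)$ on $\mathbb R^2$, $j=1,2$, with
$G_j$ constant and negative near $0$, and a positive, radial, exponentially
decaying solution of $\Delta\Phi+g(\Phi)=0$ in the plane, with
$\Phi_1=e^{-|\bx|^2/2}$ for $|\bx|\le3$. The spectrum of
$\mathcal L=\Delta+g'(\Phi)$ lies in $\re\lambda\le-\delta_1<0$, except for a
zero eigenvalue of algebraic multiplicity two, due to translations.
\end{lemma}

\begin{proof}
Let $s=|\bx|$, let $L$ be large, and put
\[
M=\begin{pmatrix}10&-4\\32&-12\end{pmatrix},\qquad \Lambda=\diag(1,2).
\]
Choose $\Phi_j=e^{S_j(s)}$ with $S_j=-js^2/2$ for $s\le L$, and with $\Phi_j$
proportional to the Bessel function $K_0(jLs)$ for $s\ge L+1$. Interpolating
$S_j'$ with a cutoff, we have $S_j'=-jL+O(1)$ and $S_j'',S_j'''=O(1)$ for
$s\ge L$, uniformly in $L$. Let $\chi_L$ fall from $1$ to $0$ on $[L-1,L]$.
Near the range of $\Phi$ define
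\[
G_j(w)=-\Delta S_j(s)-S_j'(s)^2+\chi_L(s)M_{j2}\,[\ln w_2-S_2(s)],
\qquad s=\Phi_1^{-1}(w_1).
\]
For $s\le L-1$ this equals $2j+\sum_kM_{jk}\ln w_k$, and for $s\ge L+1$ it
equals $-j^2L^2$. So $G$ extends smoothly to $\mathbb R^2$, and $\Phi$ solves
the equation.

For perturbations $\Phi_j\sigma_j$, the operator $\mathcal L$ becomes
\[
\Delta\sigma_j+2S_j'\,\partial_s\sigma_j+(M_L(s)\sigma)_j.
\]
The matrix $M_L=\partial G/\partial\ln w$ equals $M$ for $s\le L-1$ and is
bounded uniformly in $L$. Let $T_L$ be this operator written for
$\psi=\Phi_1\sigma\in L^2$:
\[
(T_L\psi)_j=\Delta\psi_j+2(S_j'-S_1')\partial_s\psi_j
+(S_1'^2-2S_j'S_1'-\Delta S_1)\psi_j+(M_L\psi)_j.
\]
The essential spectrum of $\mathcal L$ is $(-\infty,-L^2]$. For
$\re\lambda\ge-1$, component $j$ of a generalized eigenfunction of $\mathcal L$
decays at the rate $\re\sqrt{j^2L^2+\lambda}$. Such a function therefore gives a
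generalized eigenfunction of $T_L$, and it suffices to study $T_L$.

With $s_L=\min(s,L)$, integration by parts gives
\begin{align*}
\re(\psi,T_L\psi)&\le-\|\nabla\psi\|_2^2-\tfrac12\|s_L\psi\|_2^2
+C\|\psi\|_2^2,\\
|\im(\psi,T_L\psi)|&\le C\big(\|\nabla\psi\|_2\|s_L\psi\|_2+\|\psi\|_2^2\big),
\end{align*}
uniformly for large $L\le\infty$. So all spectra lie in one sector that opens to
the left. Fix a large real $\lambda_0$ and let $L\to\infty$. The resolvents
$(\lambda_0-T_L)^{-1}$ map a weakly convergent sequence to one that is bounded
in $H^1$ and has uniformly small tails. The image converges strongly, to the
solution of the limiting problem. Hence the resolvents converge in norm to the
compact resolvent of $T_\infty$, and the eigenvalues in bounded sets converge
with their multiplicities \cite{Kato}.

For $L=\infty$ the operator is
$\Delta\sigma-2\Lambda\,\bx\cdot\nabla\sigma+M\sigma$ in
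$L^2(e^{-s^2}d\bx)$. By the first estimate, applied with cutoffs, the
derivatives of a generalized eigenfunction lie in the same space. They solve
the same equation with $M$ replaced by $M-2\Lambda$. After $n$
differentiations, the estimate excludes eigenvalues with $\re\lambda>C-2n$. All
generalized eigenfunctions are therefore polynomials.

On polynomials the operator is triangular with respect to the degree. Degree
$n$ contributes $n+1$ copies of $M-2n\Lambda$, and
\[
\tr(M-2n\Lambda)=-2-6n,\qquad \det(M-2n\Lambda)=8(n-1)^2.
\]
All eigenvalues are stable except for two zeros at $n=1$. For large $L$ and
small $\delta_1$, the operator $\mathcal L$ thus has at most two eigenvalues with
$\re\lambda>-\delta_1$, counted with multiplicity. The translations account for
both.
\end{proof}

The self-adjoint operator $\mathcal L_0=\Delta+G_1(\Phi)$ has the positive null
vector $\Phi_1$. So zero is its largest eigenvalue, and it is simple and
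isolated.

\subsection{Kinetics and reduced equations}

Choose smooth functions $e(s)\in\mathbb R^2$ and $e_0(s)\in\mathbb R$,
supported in $1<s<2$, with the following normalization. The spectral projection
onto $\ker\mathcal L$ sends $e(s)\,F\cdot\bx$ to $-F\cdot\nabla\Phi$ for every
constant vector $F$. The projection onto $\ker\mathcal L_0$ sends $e_0$ to
$\Phi_1$. This is possible because the radial profiles of the adjoint null
vectors solve linear ordinary differential equations and cannot vanish on an
interval.

The species are $w,\tilde w\in\mathbb R^2$, $B\in\mathbb C^2$ and
$A\in\mathbb C$. Define the following functions of their local values, with a
star for complex conjugation:
\[
s^2=-2\ln w_1,\quad \hat a=\frac{A}{w_1},\quad \hat b=\frac{B_1}{w_1},\quad
\hat Y=\ln\frac{\tilde w_1}{w_1},\quad
\hat p=\im(\hat a^*\hat b)+\mu\re(\hat a^*\hat b).
\]
The medium is
\begin{equation}
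\begin{aligned}
\partial_tw&=\Delta w+g(w)+\varepsilon e(s)\big(\hat p-\tfrac54\hat Y\big),\\
\partial_t\tilde w&=2[\Delta\tilde w+g(\tilde w)]
+\varepsilon e(s)\big(\hat p-\tfrac94\hat Y\big),\\
\partial_tB&=\Delta B+g'(w)B+iB+\varepsilon e(s)
\Big(\hat b-\frac{4|\hat b|^2\hat b}{3s^2}+i\hat a\hat Y\Big),\\
\partial_tA&=2[\Delta A+G_1(w)A]+iA+\varepsilon e_0(s)
\Big(\frac{2}{s^2}\big(\hat b^2\hat a^*+i|\hat a|^2\hat b\hat Y\big)
-\frac{1+|\hat a|^2}{2}\,\hat a\Big),
\end{aligned}\label{eq:medium}
\end{equation}
with $\varepsilon>0$ small. The coupling terms are set to zero unless
$-2<\ln w_1<-1/2$, and $\ln\tilde w_1$ is modified smoothly for
$\tilde w_1<1/100$. The kinetics is then smooth, and the rest state $0$ is
linearly stable at all wave numbers. The system commutes with
$(A,B)\mapsto e^{i\varphi}(A,B)$, so we remove the terms $iA$ and $iB$ by passing
to rotating variables.

For $\varepsilon=0$ the planar problem has the ten-dimensional manifold of
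equilibria
\[
w=\Phi(\bx-X),\quad \tilde w=\Phi(\bx-X-Y),\quad
B=-b\cdot\nabla\Phi(\bx-X),\quad A=a\,\Phi_1(\bx-X),
\]
with $X,Y\in\mathbb R^2$, $b\in\mathbb C^2$ and $a\in\mathbb C$. The
linearization is block triangular, with diagonal blocks $\mathcal L$,
$2\mathcal L$, $\mathcal L$ and $2\mathcal L_0$. Its zero eigenvalue has
multiplicity ten and is therefore semisimple. The rest of the spectrum is
stable, with a gap.

By centre manifold reduction \cite{Henry81}, the manifold persists locally for
small $\varepsilon$. In the time $\varepsilon t$, the flow on it is the spectral
projection of the coupling terms, up to a smooth error $O(\varepsilon)$.

To compute this projection take $X=0$ and $|Y|<1$. On the support of the
coupling we have $s=|\bx|$, $\hat a=a$, $\hat b=b\cdot\bx$ and
$\hat Y=Y\cdot\bx-|Y|^2/2$. The angular mean of $(b\cdot\bx)(b'\cdot\bx)$ is
$s^2\,b\cdot b'/2$. The first angular harmonic of $|\hat b|^2\hat b$ is
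$\frac14s^2[2|b|^2b+(b\cdot b)b^*]\cdot\bx$.

A forcing $e(s)F\cdot\bx$ of $w$ does not contribute to $\dot a$ or $\dot b$.
It is odd under the symmetry $(w,B,A)(\bx)\mapsto(w,-B,A)(-\bx)$, whereas the
$a$ and $b$ directions are even. With $p=\im(a^*b)+\mu\re(a^*b)$ we obtain
\begin{equation}
\begin{aligned}
\dot X&=p-\tfrac54Y,&
\dot b&=b-\tfrac13\big[2|b|^2b+(b\cdot b)b^*\big]+iaY,\\
\dot Y&=-Y,&
\dot a&=(b\cdot b)a^*+i|a|^2\,b\cdot Y-\tfrac12(1+|a|^2)a,
\end{aligned}\label{eq:reduced}
\end{equation}
up to terms $O(|Y|^2+|Y||p|)$. These terms do not affect the linearization at
an equilibrium with $Y=p=0$.

A transverse wave number adds $-k^2D$ to the linearization. In the coordinates
$(X,X+Y,b,a)$, the projection of $D$ is $D_0=\diag(1,2,1,2)$. The only possible
cross term comes from the $A$ component $-a\nabla\Phi_1$ of the $X$ direction,
and this is orthogonal to $\Phi_1$.

Let $\mathcal J$ be the Jacobian of (\ref{eq:reduced}) at an equilibrium that
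persists, and put $\kappa=k^2/\varepsilon$. For small $\varepsilon+k^2$,
first-order perturbation theory \cite{Kato} shows that the small eigenvalues are
those of a matrix
\begin{equation}
\varepsilon(\mathcal J-\kappa D_0)+O\big((\varepsilon+k^2)^2\big),
\label{eq:small}
\end{equation}
which depends smoothly on $\varepsilon$ and $k^2$.

As in Ref.~\cite{Azhand14}, we locate the filament as the intersection of two
level surfaces. We use the zero sets of the real and imaginary parts of
\[
Z=(s^2-1)\hat a-2i\hat b
\]
in the region $s\le2$, where $Z$ is a smooth function of the concentrations.

\subsection{The vortex in an unbounded medium}

Write $b=[b_+(1,i)+b_-(1,-i)]/\sqrt2$. For $a=Y=0$, equation
(\ref{eq:reduced}) gives
\[
\dot b_\pm=b_\pm-\tfrac23\big(|b_\pm|^2+2|b_\mp|^2\big)b_\pm.
\]
There is an equilibrium with $|b_+|^2=3/2$ and $b_-=a=Y=0$. It has three zero
eigenvalues, due to translations and phase. The other eigenvalues are $-2$ for
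$|b_+|$, $-1$ for $b_-$ and $Y$, and $-1/2$ for $a$.

This state is fixed by a spatial rotation combined with a phase rotation. By
the implicit function theorem it persists with this symmetry, for small
$\varepsilon$ and $|\mu|\le1$. The result is a linearly stable, rigidly rotating
wave. It is one-armed, since $Z\propto(x+iz)e^{it}$ at leading order.

At this equilibrium $\mathcal J-\kappa D_0$ is block triangular. For each
Cartesian direction, the $(X,Y)$ block has the characteristic polynomial
\begin{equation}
(\lambda+\kappa)(\lambda+1+2\kappa)-\tfrac54\kappa.\label{eq:bend}
\end{equation}
It has a positive root for $0<\kappa<1/8$, equal to $\kappa/4+O(\kappa^2)$.
Hence $\alpha=-1/4+O(\varepsilon)$ and the straight filament is unstable. This
proves Theorem~\ref{th:example}(i).

\subsection{The vortex at the boundary}

The Neumann problem in $z>0$ is the restriction to functions that are even in
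$z$. The vectors $X$, $Y$ and $b$ then point along $x$, and we treat them as
scalars. Equation (\ref{eq:reduced}) has the solution $a=b=1$, $Y=0$,
$\dot X=\mu$. For this state
\begin{equation}
e^{-it}Z=x^2+z^2-1-2ix=[x+i(z-1)]\,[x-i(z+1)].\label{eq:Z}
\end{equation}
It is a vortex at height $z=1$, together with its mirror image.

Take $\mu=0$, and put $\varphi=\arg b$ and $\vartheta=\arg a-\arg b$. In
$\mathcal J-\kappa D_0$, the moduli $|b|$ and $|a|$ contribute the eigenvalues
$-2-\kappa$ and $-1-2\kappa$. The other four variables obey
\begin{equation}
\begin{aligned}
\lambda X&=-\kappa X-\tfrac54Y-\vartheta,&
\lambda Y&=-\kappa X-(1+2\kappa)Y,\\
\lambda\varphi&=-\kappa\varphi+Y,&
\lambda\vartheta&=-\kappa\varphi-(2+2\kappa)\vartheta.
\end{aligned}\label{eq:four}
\end{equation}
For $\kappa=0$ the eigenvalues are $0,0,-1,-2$, and both zeros are due to
symmetry. The state therefore persists, with drift speed
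$c=\varepsilon[\mu+O(\varepsilon)]$. The speed vanishes at some
$\mu_\varepsilon=O(\varepsilon)$, where $c'=\varepsilon[1+O(\varepsilon)]\ne0$.
This value plays the role of $\mu=0$ in section~\ref{sec:wall}.

In the original variables we obtain a periodic solution $U$ with
$\omega=1+O(\varepsilon)$. Expansion in a Fourier series in $\tau$ shows that its
Floquet exponents are the eigenvalues in the co-rotating variables, modulo
$i\omega$. The solution and its adjoint null vectors decay exponentially,
because the rest state is stable. Hence $U$ is localized and satisfies (H1).

For the two slow modes at small $\kappa$, equation (\ref{eq:four}) gives
$Y=-\kappa X$ and $\vartheta=-\kappa\varphi/2$ at leading order. Inserting these
and comparing with $\lambda(X,\varphi)^T=-\kappa\Gamma(X,\varphi)^T$, we find
\begin{equation}
\Gamma=\begin{pmatrix}-1/4&-1/2\\1&1\end{pmatrix}+O(\varepsilon).
\label{eq:Gex}
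\end{equation}
The leading matrix has trace $3/4$ and determinant $1/4$, so (\ref{eq:crit})
holds.

It remains to verify (H2). The characteristic polynomial of (\ref{eq:four}) is
\[
\big[(\lambda+\kappa)(\lambda+1+2\kappa)-\tfrac54\kappa\big]
(\lambda+\kappa)(\lambda+2+2\kappa)+\kappa^2.
\]
The first factor is the unstable polynomial (\ref{eq:bend}), and the last term
is the coupling to twist. Written as
$\lambda^4+d_1\lambda^3+d_2\lambda^2+d_3\lambda+d_4$, it has the coefficients
\begin{align*}
d_1&=3+6\kappa,& d_3&=\tfrac32\kappa+\tfrac{45}{4}\kappa^2+12\kappa^3,\\
d_2&=2+\tfrac{43}{4}\kappa+13\kappa^2,&
d_4&=\tfrac12\kappa^2+\tfrac72\kappa^3+4\kappa^4.
\end{align*}
For $\kappa>0$ they are positive, $d_4\le\kappa d_3/3$, and
\[
d_1d_2-d_3=6+\tfrac{171}{4}\kappa+\tfrac{369}{4}\kappa^2+66\kappa^3
>\tfrac13\kappa d_1^2.
\]
Therefore $d_3(d_1d_2-d_3)>d_1^2d_4$. By the Routh-Hurwitz criterion, all roots
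have negative real part for every $\kappa>0$.

To pass to small $\varepsilon>0$, fix a small $\kappa_0$ and then a small $k_0$,
and distinguish three ranges.
\begin{itemize}
\item For $0<\kappa\le\kappa_0$, the two slow eigenvalues are those of
$-k^2[\Gamma+O(\kappa)]$, uniformly in $\varepsilon$. They are stable by
(\ref{eq:Gex}), and the others remain stable by continuity.
\item For $\kappa\ge\kappa_0$ and $|k|\le k_0$, divide (\ref{eq:small}) by
$\varepsilon+k^2$. The matrices $(\mathcal J-\kappa D_0)/(1+\kappa)$, with
$\kappa_0\le\kappa\le\infty$, form a compact set of stable matrices. The error is
$O(\varepsilon+k_0^2)$.
\item For $|k|\ge k_0$, the spectrum at $\varepsilon=0$ lies in
$\re\lambda\le-k^2$, by the triangular structure. Stability persists on bounded
intervals of $k$, and for large $k$ it follows from the energy estimate.
\end{itemize}
Thus (H2) holds.

Fix such an $\varepsilon$. Theorem~\ref{th:nonlin} gives a nonlinearly stable
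ring for every large $R$, with $\mu_R\to\mu_\varepsilon$. The zero of
(\ref{eq:Z}) at $(0,1)$ is nondegenerate, so it persists under the local $C^1$
convergence in (H3). At each time, the filament of $U_R$ is therefore a single
circle near $r=R$, $z=1$, around which the phase of $Z$ winds once. This proves
Theorem~\ref{th:example}(ii).\hfill$\square$

\section{Conclusion\label{sec:conclusion}}

We have proved that a flat no-flux boundary can stabilize a scroll ring with
negative filament tension against all small three-dimensional perturbations,
and that the radius of such a ring can be arbitrarily large. Boundary-induced
drift selects the radius, and the coupling of bending to twist suppresses
buckling. The criterion (\ref{eq:crit}) is sharp, since reversing any of its
inequalities makes large rings unstable.

The medium (\ref{eq:medium}) was designed for the proof. Its vortices are
localized, and it is not a model of a known excitable reaction. For the
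Oregonator we have neither verified (H1)--(H3) nor computed $\Gamma$, and the
small ring of Ref.~\cite{Azhand14} lies outside the limit treated here. Since
$\Gamma$ requires only two-dimensional computations, it can be used to search
such models for large stable rings near a reversal of the boundary-induced
drift.

\begin{thebibliography}{99}
\bibitem{Winfree73} A.~T. Winfree, Science \textbf{181}, 937 (1973).
\bibitem{Keener88} J.~P. Keener, Physica D \textbf{31}, 269 (1988).
\bibitem{Biktashev94} V.~N. Biktashev, A.~V. Holden, and H.~Zhang,
Phil. Trans. R. Soc. A \textbf{347}, 611 (1994).
\bibitem{Panfilov87} A.~V. Panfilov and A.~N. Rudenko, Physica D \textbf{28},
215 (1987).
\bibitem{HenryHakim02} H.~Henry and V.~Hakim, Phys. Rev. E \textbf{65}, 046235
(2002).
\bibitem{Alonso03} S.~Alonso, F.~Sagu\'es, and A.~S. Mikhailov, Science
\textbf{299}, 1722 (2003).
\bibitem{Nandapurkar89} P.~J. Nandapurkar and A.~T. Winfree, Physica D
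\textbf{35}, 277 (1989).
\bibitem{Azhand14} A.~Azhand, R.~Buchholz, F.~Buchholz, J.~F. Totz, and
H.~Engel, arXiv:1401.8119; see also A.~Azhand, R.~Buchholz, J.~F. Totz, and
H.~Engel, arXiv:1601.00848.
\bibitem{AzhandEPL} A.~Azhand, J.~F. Totz, and H.~Engel, EPL \textbf{108},
10004 (2014).
\bibitem{Totz15} J.~F. Totz, H.~Engel, and O.~Steinbock, New J. Phys.
\textbf{17}, 093043 (2015).
\bibitem{Dierckx12} H.~Dierckx, H.~Verschelde, \"O.~Selsil, and
V.~N. Biktashev, Phys. Rev. Lett. \textbf{109}, 174102 (2012).
\bibitem{Dierckx13} H.~Dierckx and H.~Verschelde, Phys. Rev. E \textbf{88},
062907 (2013).
\bibitem{Gomila01} D.~Gomila, P.~Colet, G.-L. Oppo, and M.~San Miguel,
Phys. Rev. Lett. \textbf{87}, 194101 (2001).
\bibitem{Sandstede04} B.~Sandstede and A.~Scheel, SIAM J. Appl. Dyn. Syst.
\textbf{3}, 1 (2004).
\bibitem{Sjostrand07} J.~Sj\"ostrand and M.~Zworski, Ann. Inst. Fourier
\textbf{57}, 2095 (2007).
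\bibitem{Bialynicki76} I.~Bia{\l}ynicki-Birula and J.~Mycielski, Ann. Phys.
(N.Y.) \textbf{100}, 62 (1976).
\bibitem{Kato} T.~Kato, \emph{Perturbation Theory for Linear Operators},
2nd ed. (Springer, Berlin, 1976).
\bibitem{Henry81} D.~Henry, \emph{Geometric Theory of Semilinear Parabolic
Equations}, Lecture Notes in Mathematics Vol.~840 (Springer, Berlin, 1981).
\end{thebibliography}

\end{document}
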